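# The Capacity Region of the Two-User IM/DD Interference Channel to Within a Vanishing Gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the high-SNR capacity region of the two-user intensity-modulation/direct-detection (IM/DD) interference channel (IC) under peak and average intensity constraints. We prove that an explicit two-parameter region is within $O(\Lambda^{-1/5})$ of the capacity region, where $\Lambda\ge1$ measures the separation between the signal, interference, and noise levels. The gap is bounded by an absolute constant for every channel. It vanishes at high SNR for all link-strength exponents outside ten hyperplanes, with no symmetry assumption. The same statement holds for the power-constrained Gaussian IC. For the symmetric IM/DD IC, we obtain the constant term that accompanies the 'W'-shaped generalized degrees of freedom (GDoF) at every interference exponent $\delta>0$ except $\delta=\frac12$. For $\frac23<\delta<1$, the sum-rate capacity is asymptotically one bit below the Z-channel bound.

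## I. Introduction

Optical wireless links that share a room or a chip interfere with each other. They are modeled by the IM/DD IC, whose inputs are nonnegative and limited in peak and in mean. Capacity results for power-constrained Gaussian channels do not carry over directly to such inputs.

The high-SNR capacity of the IM/DD point-to-point (P2P) channel is known with a vanishing gap [2]. Results of the same precision exist for the IM/DD broadcast channel [3] and, in several cases, for the multiple-access channel (MAC) [4], [5].

Less is known for the IM/DD IC. Bounds were given by Ma et al. [6] and by Zhang and Chaaban [1], which is the closest work. The main result of [1] is the sum-rate GDoF of the symmetric channel, which determines the sum-rate capacity up to $o(\log\mathrm{SNR})$. For identical transmitters at high SNR, [1] also gives a half-bit gap under strong interference, and a $1.12$-bit sum-rate gap under symmetric weak interference.

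For the real Gaussian IC, Etkin, Tse, and Wang [7] showed that the Han–Kobayashi (HK) scheme [8] is within half a bit of capacity. They also showed that its symmetric rate is asymptotically optimal for $\delta<\frac23$, $\delta\ne\frac12$. Telatar and Tse [9] gave a half-bit argument that does not depend on the input constraint, but their bounds are unions over all input distributions. Sharper converses optimize the noise in a genie signal [10]–[12]. Nam [13] combined genie signals about the desired and the interfering inputs, and located the high-SNR sum-rate capacity of the symmetric Gaussian IC to within $0.1$ bit. To our knowledge, a vanishing gap for the whole region of a general asymmetric IC has not been established in either model.

In this paper, we prove such a result for both models (Theorem 3). The inner bound uses a maximum-entropy common signal and a truncated-Gaussian private signal. Truncated-Gaussian inputs were used for the IM/DD MAC in [14].

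The outer bound starts from the genie argument of [7], [9], but makes the genie much noisier than the receivers, so that its cost vanishes. The interference left unresolved by the genie then assigns an HK power split to an arbitrary code. The conditional entropy-power inequality (EPI), used as in Bergmans' converse [15], shows that the code cannot do appreciably better than that split.

Sec. II gives the model and preliminaries. Sec. III proves the inner and outer bounds. Sec. IV combines them and evaluates the sum-rate capacity, and Sec. V concludes.

Logarithms are natural, so one bit equals $\log2$. We write $\mathsf c(z)=\frac12\log(1+z)$, $z^+=\max\{z,0\}$, and $\langle z\rangle=\max\{z,1/z\}$, with $\langle0\rangle=\langle\infty\rangle=\infty$. For a random vector $V\in\mathbb R^n$, we set
$$\bar{\mathsf h}(V|S)=\tfrac1n\mathsf h(V|S)-\tfrac12\log(2\pi e).$$
Indices $i,j$ always satisfy $\{i,j\}=\{1,2\}$.

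## II. Channel Model and Preliminaries

### A. The Two-User IM/DD Interference Channel

Receiver $i$ observes $h_{ii}X_i+h_{ji}X_j$ in independent $\mathcal N(0,\sigma^2)$ noise, where $h_{ii}>0$ and $h_{ji}\ge0$. Each codeword of user $i$ lies in $[0,\mathsf A]^n$ and has arithmetic mean at most $\alpha_i\mathsf A$, where $\alpha_i\in(0,1]$. We denote the capacity region by $\mathcal G$ and the sum-rate capacity by $\mathsf C_{\rm sum}$.

By [2], the largest differential entropy of a variable in $[0,\mathsf A]$ with mean at most $\alpha\mathsf A$ is $\frac12\log(2\pi e\rho(\alpha)\mathsf A^2)$. Here $\rho(\alpha)=\frac1{2\pi e}$ for $\alpha\ge\frac12$, and the maximizer is uniform. For $\alpha<\frac12$, the maximizer is a truncated exponential with mean $\alpha\mathsf A$, and
$$\rho(\alpha)=\frac{e^{2\alpha\mu-1}}{2\pi}\Big(\frac{1-e^{-\mu}}{\mu}\Big)^2,\qquad\text{where }\ \alpha=\frac1\mu-\frac1{e^\mu-1}.$$

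We divide input $i$ by $\sqrt{\rho(\alpha_i)}\,\mathsf A$ and the outputs by $\sigma$. The channel becomes
$$Y_i=s_{ii}X_i+s_{ji}X_j+Z_i,\qquad s_{kl}=\sqrt{\rho(\alpha_k)}\,\frac{h_{kl}\mathsf A}{\sigma},\qquad Z_i\sim\mathcal N(0,1).\tag{1}$$
An input is *admissible* if $X_i\in[0,L_i]$ and $\mathbb E[X_i]\le\alpha_iL_i$, where $L_i=\rho(\alpha_i)^{-1/2}$. For vectors, the mean is also averaged over time.

We denote by $\mathcal G_{\rm G}$ the capacity region of (1) when these constraints are replaced by a unit average power constraint. In the original units, this is the Gaussian IC with powers $\rho(\alpha_i)\mathsf A^2$.

### B. Preliminaries

We first define the approximating region and the parameter that controls the gap.

**Definition 1 (Reference region).** For $\mathbf p=(p_1,p_2)\in[0,1]^2$, let
$$\begin{aligned}
a_i&=\mathsf c(s_{ii}^2p_i+s_{ji}^2p_j)-\mathsf c(s_{ji}^2p_j), & b_i&=\mathsf c(s_{ii}^2+s_{ji}^2p_j)-\mathsf c(s_{ji}^2p_j),\\
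d_i&=\mathsf c(s_{ii}^2p_i+s_{ji}^2)-\mathsf c(s_{ji}^2p_j), & f_i&=\mathsf c(s_{ii}^2+s_{ji}^2)-\mathsf c(s_{ji}^2p_j).
\end{aligned}\tag{2}$$
Let $\mathcal R(\mathbf p)$ be the set of $(\mathsf R_1,\mathsf R_2)\in\mathbb R_+^2$ such that, for $i=1,2$,
$$\begin{aligned}
\mathsf R_i&\le b_i, & \mathsf R_1+\mathsf R_2&\le a_i+f_j,\\
\mathsf R_1+\mathsf R_2&\le d_1+d_2, & 2\mathsf R_i+\mathsf R_j&\le a_i+f_i+d_j.
\end{aligned}\tag{3}$$
Finally, let $\mathcal G^*=\bigcup_{\mathbf p\in[0,1]^2}\mathcal R(\mathbf p)$.

We associate $a_i,b_i,d_i,f_i$ with the sets $\mathcal K=\{1,2\},\{j\},\{i\},\emptyset$, respectively. Each term then equals $\mathsf c(x^2+y^2)-\mathsf c(s_{ji}^2p_j)$, where
$$x=\begin{cases}s_{ii}\sqrt{p_i},&i\in\mathcal K,\\ s_{ii},&i\notin\mathcal K,\end{cases}\qquad y=\begin{cases}s_{ji}\sqrt{p_j},&j\in\mathcal K,\\ s_{ji},&j\notin\mathcal K.\end{cases}\tag{4}$$

**Definition 2 (Separation).** The separation of the channel is
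$$\Lambda=\min_{i=1,2}\ \min\Big\{\langle s_{ii}\rangle,\ \langle s_{ij}\rangle,\ \Big\langle\frac{s_{ii}}{s_{ij}}\Big\rangle,\ \Big\langle\frac{s_{ii}}{s_{ji}}\Big\rangle,\ \Big\langle\frac{s_{ii}}{s_{12}s_{21}}\Big\rangle\Big\}\ \ge1.\tag{5}$$

**Definition 3 (Gap).** A region is *within $\Delta$* of another if, for each of its points $(\mathsf R_1,\mathsf R_2)$, the point $((\mathsf R_1-\Delta)^+,(\mathsf R_2-\Delta)^+)$ belongs to the other region.

**Remark 1.** Consider (3) with arbitrary nonnegative right-hand sides. If a nonnegative pair violates each inequality by at most $\Delta$, then $((\mathsf R_1-\Delta)^+,(\mathsf R_2-\Delta)^+)$ satisfies them all. Indeed, each left-hand side either drops by at least $\Delta$ or becomes zero.

We use the HK bound in its compact form, with the usual extension to continuous alphabets and input costs.

**Lemma 1 ([8], [16], [17, Thm. 6.4]).** Let $(W_1,X_1)$ and $(W_2,X_2)$ be independent pairs whose inputs meet the input constraints. The capacity region contains every nonnegative pair that satisfies (3) with $a_i,b_i,d_i,f_i$ replaced, respectively, by
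$$\mathsf I(X_i;Y_i|W_1,W_2),\quad \mathsf I(X_i;Y_i|W_j),\quad \mathsf I(X_i,W_j;Y_i|W_i),\quad \mathsf I(X_i,W_j;Y_i).$$

If $X_k=W_k+U_k$ with $W_1,U_1,W_2,U_2$ independent, these four quantities equal
$$\bar{\mathsf h}(Y_i|W_{\mathcal K})-\bar{\mathsf h}(s_{ji}U_j+Z_i),\tag{6}$$
where $W_{\mathcal K}=(W_k)_{k\in\mathcal K}$. Taking $U_k\sim\mathcal N(0,p_k)$ and $W_k\sim\mathcal N(0,1-p_k)$ gives (2). Hence
$$\mathcal G^*\subseteq\mathcal G_{\rm G}.\tag{7}$$

Next, we record some properties of the normalized maximum-entropy input $X^*$, dropping the user index. It has density $\varphi(x)=\varphi(0)e^{-\lambda x}$ on $[0,L]$, where $\lambda=0$ if $\alpha\ge\frac12$. Its mean is $\nu=\min\{\alpha,\frac12\}L$, and
$$\mathsf h(X^*)=-\log\varphi(0)+\lambda\nu=\tfrac12\log(2\pi e).$$
We have
$$\lambda\le\varphi(0)<1,\qquad \tfrac32<\nu<2.07.\tag{8}$$
Indeed, $\int\varphi=1$ gives $\lambda\le\varphi(0)$. Truncation lowers the mean of an exponential, so $\lambda\nu\le1$ and $\varphi(0)\le e/\sqrt{2\pi e}<1$. The bounds on $\nu$ follow from $\log(2\nu)\le\mathsf h(X^*)\le\log(e\nu)$. Here the first inequality holds because the uniform law on $[0,2\nu]$ is admissible, and the second is the entropy bound for a nonnegative variable with mean $\nu$.

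The following P2P bounds use the duality method of [2]. Their constants do not depend on $\alpha$.

**Lemma 2.** For every admissible $X^n$ and independent standard Gaussian $Z^n$,
$$\tfrac1n\mathsf I(X^n;\theta X^n+Z^n)\le\begin{cases}\log\theta+4\theta^{-1/2},&\theta\ge1,\\ 6\theta^{1/2},&0\le\theta\le1.\end{cases}$$

*Proof.* By memorylessness and concavity, it suffices to take $n=1$. Let $Y=\theta X+Z$.

For $\theta\ge1$, let $\pi(y)$ be the point of $[0,L]$ nearest to $y/\theta$, and define the density
$$q(y)=K^{-1}\varphi(\pi(y))\exp\big(-\theta^{-1/2}\operatorname{dist}(y,[0,\theta L])\big).$$
By (8), its normalizing constant satisfies $K\le\theta+2\theta^{1/2}$. We also have $|\pi(Y)-X|\le|Z|/\theta$, $\operatorname{dist}(Y,[0,\theta L])\le|Z|$, $\mathbb E|Z|\le1$, and $\lambda\mathbb E[X]\le\lambda\nu$. Therefore
$$\mathsf h(Y)\le\mathbb E[-\log q(Y)]\le\log\theta+2\theta^{-1/2}-\log\varphi(0)+\lambda\nu+\theta^{-1}+\theta^{-1/2}.$$
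Subtracting $\mathsf h(Z)=-\log\varphi(0)+\lambda\nu$ proves the first bound.

For $0<\theta\le1$, let $x_0=0$ if $\alpha<\frac12$ and $x_0=L/2$ otherwise. Then $\mathbb E|X-x_0|\le\nu$. Let $q$ be the mixture of $\mathcal N(0,1)$ and the density $\frac12e^{-|y|}$, with weights $1-\frac\theta2$ and $\frac\theta2$. Keeping one component of the mixture at a time gives
$$D(\mathcal N(v,1)\|q)\le\min\Big\{\frac{v^2}2+\theta,\ \log\frac4\theta+|v|\Big\}\le\theta+|v|\Big(1+\log\frac4\theta\Big).$$
The last step uses the first term when $|v|\le1$ and the second when $|v|>1$. Averaging over $v=\theta(X-x_0)$ yields
$$\mathsf I(X;Y)\le\theta+2.07\,\theta\Big(1+\log\frac4\theta\Big)\le6\theta\big(1+\log\theta^{-1/2}\big)\le6\theta^{1/2}.\qquad\blacksquare$$

The last lemma compares observations at different noise levels.

**Lemma 3.** Let $(V_1,S_1)$, $(V_2,S_2)$, and $Z\sim\mathcal N(0,I_n)$ be independent, where $V_k\in\mathbb R^n$ has finite second moment. Define
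$$\Phi_k(\theta)=\tfrac1n\mathsf I(V_k;\theta V_k+Z|S_k)=\bar{\mathsf h}(\theta V_k+Z|S_k).$$

(i) If $\Phi_k(\theta_0)\le\mathsf c(\theta_0^2)$ for some $\theta_0>0$, then $\Phi_k(\theta)\le\mathsf c(\theta^2)$ for all $\theta\ge\theta_0$.

(ii) For all $x,y\ge0$ and $m\ge1$,
$$\bar{\mathsf h}(xV_1+yV_2+Z|S_1,S_2)\le\log m+\Phi_1(x/m)+\Phi_2(y/m).$$

*Proof.* (i) The conditional EPI [15], [17] states that $e^{2\bar{\mathsf h}(B+B'|S)}\ge e^{2\bar{\mathsf h}(B|S)}+e^{2\bar{\mathsf h}(B'|S)}$ when $B$ and $B'$ are conditionally independent given $S$ and have conditional densities. Apply it to $B=V_k+Z/\theta$ and independent Gaussian noise $B'$ of variance $\theta_0^{-2}-\theta^{-2}$. This gives
$$\frac{e^{2\Phi_k(\theta)}-1}{\theta^2}\le\frac{e^{2\Phi_k(\theta_0)}-1}{\theta_0^2}\le1.$$

(ii) Raising the noise variance to $m^2$ cannot decrease the entropy. So the left-hand side is at most $\log m+\frac1n\mathsf I(V_1,V_2;Y'|S)$, where $Y'=(xV_1+yV_2)/m+Z$ and $S=(S_1,S_2)$. Since $V_1$ and $V_2$ are independent given $S$,
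$$\mathsf I(V_1,V_2;Y'|S)\le\mathsf I(V_1;Y'|V_2,S)+\mathsf I(V_2;Y'|V_1,S)=n\Phi_1(x/m)+n\Phi_2(y/m).\qquad\blacksquare$$

## III. IM/DD IC Capacity Bounds

Set $M=\Lambda^{1/10}\ge1$, and let $\mathcal A=\{i:s_{ij}\ge1\}$ be the set of users whose interference reaches the noise level. By (5), $s_{ij}\ge M^{10}$ for $i\in\mathcal A$, and $s_{ij}\le M^{-10}$ otherwise.

Let $\mathcal P\subseteq[0,1]^2$ be the compact set of power splits with
$$p_i=\frac{t_i}{s_{ij}^2},\ \ t_i\in[M^{-2},M^2]\quad(i\in\mathcal A),\qquad\qquad p_i=1\quad(i\notin\mathcal A).\tag{9}$$
Both bounds are stated in terms of the region $\mathcal G'=\bigcup_{\mathbf p\in\mathcal P}\mathcal R(\mathbf p)\subseteq\mathcal G^*$.

### A. Inner Bound

**Theorem 1.** The region $\mathcal G'$ is within $27M^{-2}$ of $\mathcal G$.

*Proof.* Fix $\mathbf p\in\mathcal P$. We construct $X_k=W_k+U_k$ from independent components.

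For $k\notin\mathcal A$, take $W_k=0$ and $U_k=X_k^*$. For $k\in\mathcal A$, let $G_k$ be a standard Gaussian conditioned on $[-M,M]$, and take
$$W_k=(1-\beta)X_k^*,\qquad U_k=\sqrt{p_k}\,(G_k+M),\qquad\beta=\tfrac23M^{-8}.$$
By (8) and (9), $M\sqrt{p_k}\le M^{-8}\le\beta\nu_k$. Hence $0\le X_k\le(1-\beta)L_k+2\beta\nu_k\le L_k$ and $\mathbb E[X_k]\le\nu_k$. So $X_k$ is admissible.

We next bound the entropies of these signals. Let $N\sim\mathcal N(0,1)$ and $P=\mathbb P(|N|\le M)$. Then $P\ge\max\{\frac23,1-M^{-2}\}$, so $\log P\ge-(1-P)/P\ge-\frac32M^{-2}$. Moreover,
$$1\ge\mathbb E[G_k^2]\ge1-\mathbb E[N^4]/M^2=1-3M^{-2}.$$
Thus $\bar{\mathsf h}(G_k)=\log P+\frac12(\mathbb E[G_k^2]-1)\ge-3M^{-2}$. Also, $\log(1-\beta)\ge-3\beta\ge-3M^{-2}$. For both users, we conclude that
$$\bar{\mathsf h}(X_k)\ge-3M^{-2},\qquad\bar{\mathsf h}(U_k)\ge\tfrac12\log p_k-3M^{-2}.$$
With $x,y$ as in (4), the EPI now gives
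$$\bar{\mathsf h}(Y_i|W_{\mathcal K})\ge\mathsf c\big(e^{-6/M^2}(x^2+y^2)\big)\ge\mathsf c(x^2+y^2)-3M^{-2}.$$

The subtracted term in (6) satisfies
$$\bar{\mathsf h}(s_{ji}U_j+Z_i)\le\mathsf c(s_{ji}^2p_j)+6M^{-2}.$$
For $j\in\mathcal A$, this follows from $\operatorname{Var}(U_j)\le p_j$. For $j\notin\mathcal A$, it follows from Lemma 2 and $s_{ji}\le M^{-10}$.

Each quantity in (6) is therefore at least its counterpart in (2) minus $9M^{-2}$. Each right-hand side in (3) has at most three terms, so Lemma 1 and Remark 1 complete the proof. $\blacksquare$

### B. Outer Bound

**Theorem 2.** Both $\mathcal G$ and $\mathcal G_{\rm G}$ are within $39M^{-2}$ of $\mathcal G'$.

*Proof.* Fix a code of length $n$ for either channel, and omit the superscript $n$. By Fano's inequality, $\mathsf R_i\le r_i+\epsilon_n$, where $r_i=\frac1n\mathsf I(X_i;Y_i)$ and $\epsilon_n\to0$ along a reliable sequence of codes.

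*1) The genie.* Let $T_i=s_{ij}X_i+Z_j$ be the interference plus noise at receiver $j$. For $i\in\mathcal A$, let
$$S_i=s_{ij}X_i+MN_i,$$
where $N_i\sim\mathcal N(0,I_n)$ is independent of everything else. For $i\notin\mathcal A$, let $S_i$ be constant. Define
$$u_i=\bar{\mathsf h}(T_i|S_i)\ge0,\qquad v_i=\tfrac1n\mathsf I(S_i;T_i),$$
so that $\bar{\mathsf h}(T_i)=u_i+v_i$.

For $i\in\mathcal A$, the chain $S_i-X_i-T_i$ is Markov. Hence
$$\tfrac1n\mathsf I(X_i;S_i)-v_i=\bar{\mathsf h}(S_i|T_i)-\log M\le\bar{\mathsf h}(S_i-T_i)-\log M=\mathsf c(M^{-2}).$$
For both users, we therefore have
$$\tfrac1n\mathsf I(X_i;S_i)\le v_i+\eta,\qquad\eta=\tfrac12M^{-2}.\tag{10}$$

Let $\hat a_i,\hat b_i,\hat d_i,\hat f_i$ be the values of $\bar{\mathsf h}(Y_i|S_{\mathcal K})-u_j$ for $\mathcal K=\{1,2\},\{j\},\{i\},\emptyset$, respectively. Give $S_{\mathcal K}$ to receiver $i$. Since $(X_i,S_i)$ is independent of $(T_j,S_j)$,
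$$r_i\le\tfrac1n\mathsf I(X_i;S_{\mathcal K})+\bar{\mathsf h}(Y_i|S_{\mathcal K})-\bar{\mathsf h}(Y_i|X_i,S_{\mathcal K}).$$
The first term is zero if $i\notin\mathcal K$, and is bounded by (10) otherwise. The last entropy equals $u_j$ if $j\in\mathcal K$, and $u_j+v_j$ otherwise. The four choices of $\mathcal K$ thus give
$$r_i\le\hat a_i+v_i+\eta,\qquad r_i\le\hat b_i,\qquad r_i\le\hat d_i+v_i-v_j+\eta,\qquad r_i\le\hat f_i-v_j.$$
Adding these so that $v_1$ and $v_2$ cancel, we obtain
$$\begin{aligned}
r_i&\le\hat b_i, & r_1+r_2&\le\hat a_i+\hat f_j+\eta,\\
r_1+r_2&\le\hat d_1+\hat d_2+2\eta, & 2r_i+r_j&\le\hat a_i+\hat f_i+\hat d_j+2\eta.
\end{aligned}\tag{11}$$

*2) The power split of the code.* For $i\in\mathcal A$, we have $u_i\le\bar{\mathsf h}(T_i-S_i)=\mathsf c(M^2)$. So
$$t_i=\max\{e^{2u_i}-1,\ M^{-2}\}$$
lies in $[M^{-2},M^2]$, and (9) defines a point $\mathbf p\in\mathcal P$. By construction,
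$$u_i\le\mathsf c(t_i)\quad(i\in\mathcal A),\qquad\qquad u_i\ge\mathsf c(s_{ij}^2p_i)-\eta\quad(i=1,2).\tag{12}$$
For $i\notin\mathcal A$, the second inequality holds because $\mathsf c(s_{ij}^2)\le\eta$.

*3) The output entropies.* We claim that, for every $i$ and $\mathcal K$, and with $x,y$ as in (4),
$$\bar{\mathsf h}(Y_i|S_{\mathcal K})\le\mathsf c(x^2+y^2)+12M^{-2}.\tag{13}$$

For $k\in\mathcal K\cap\mathcal A$, take $V_k=X_k/\sqrt{p_k}$ with side information $S_k$. For any other $k$, take $V_k=X_k$ with no side information. Then $Y_i=xV_i+yV_j+Z_i$. The functions $\Phi_k$ of Lemma 3 satisfy
$$\Phi_k(M^4)\le\log M^4+4M^{-2},\qquad\Phi_k(\theta)\le6M^{-2}\ \text{ for }0\le\theta\le M^{-4}.\tag{14}$$

For $k\notin\mathcal K\cap\mathcal A$, (14) follows from Lemma 2 for the IM/DD IC, and from $\Phi_k(\theta)\le\mathsf c(\theta^2)$ for the Gaussian IC. This is the only place where the input constraint is used.

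For $k\in\mathcal K\cap\mathcal A$, (12) gives
$$\Phi_k(\sqrt{t_k})=u_k\le\mathsf c(t_k).\tag{15}$$
Since $M^4\ge\sqrt{t_k}$, Lemma 3(i) yields $\Phi_k(M^4)\le\mathsf c(M^8)$, which implies the first part of (14). For the second part, subtract $\theta S_k/\sqrt{t_k}$ from $\theta V_k+Z$ and drop the conditioning. This gives
$$\Phi_k(\theta)\le\mathsf c(\theta^2M^2/t_k)\le\tfrac12\theta^2M^4.$$

Now let $z=\max\{x,y\}$ and $z'=\min\{x,y\}$. We show that at least one of the following holds:

- (A) $z\ge M^8\max\{1,z'\}$;
- (B) $z\le M^{-4}$;
- (C) $x\le M^{-4}$ and $j\in\mathcal K\cap\mathcal A$.

The number $x$ equals $s_{ii}$ or $(s_{ii}/s_{ij})\sqrt{t_i}$. So (5) and (9) give $\langle x\rangle\ge M^9$. If $j\in\mathcal K\cap\mathcal A$, then $y=\sqrt{t_j}\le M$, and (A) or (C) holds. Otherwise $y=s_{ji}$, and (5) and (9) also give $\langle y\rangle\ge M^9$ and $\langle x/y\rangle\ge M^9$. Then (A) holds if $z\ge1$, and (B) holds if $z<1$.

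We apply Lemma 3(ii) in each case.

- In case (A), take $m=z/M^4\ge1$. Then $z/m=M^4$ and $z'/m\le M^{-4}$, so (14) gives the bound $\log z+10M^{-2}$.
- In case (B), take $m=1$. Then (14) gives the bound $12M^{-2}$.
- In case (C), take $m=1$. Since $y=\sqrt{t_j}$, (14) and (15) give the bound $\mathsf c(y^2)+6M^{-2}$.

This proves (13).

*4) Conclusion.* By (12) and (13), each hatted term exceeds its counterpart in (2) by at most $12.5M^{-2}$. By (11), the pair $(\mathsf R_1,\mathsf R_2)$ therefore violates each inequality in (3) by at most $39M^{-2}+3\epsilon_n$, for some $\mathbf p\in\mathcal P$ that depends on the code. Let $n\to\infty$ along a subsequence on which $\mathbf p$ converges, and apply Remark 1. Since $\mathcal G'$ is compact, the conclusion extends to the closure of the set of achievable pairs. $\blacksquare$

## IV. Asymptotic Analysis

### A. The Capacity Region

The two bounds combine into our main result.

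**Theorem 3.** For all channel gains, all $\mathsf A,\sigma>0$, and all $\alpha_1,\alpha_2\in(0,1]$, each of the regions $\mathcal G$, $\mathcal G^*$, and $\mathcal G_{\rm G}$ is within $66\,\Lambda^{-1/5}$ of each of the other two.

*Proof.* By (7), $\mathcal G'\subseteq\mathcal G^*\subseteq\mathcal G_{\rm G}$. By Theorem 2, all three regions are therefore within $39M^{-2}$ of $\mathcal G'$. In turn, $\mathcal G'$ is contained in $\mathcal G^*$ and $\mathcal G_{\rm G}$, and is within $27M^{-2}$ of $\mathcal G$ by Theorem 1. Gaps add, and $M^{-2}=\Lambda^{-1/5}$. $\blacksquare$

**Corollary 1.** Fix $\alpha_1,\alpha_2$, and let $h_{kl}\mathsf A/\sigma=\Theta((\mathsf A/\sigma)^{\delta_{kl}})$ as $\mathsf A/\sigma\to\infty$. Define
$$\omega=\min_{i=1,2}\min\big\{|\delta_{ii}|,\ |\delta_{ij}|,\ |\delta_{ii}-\delta_{ij}|,\ |\delta_{ii}-\delta_{ji}|,\ |\delta_{ii}-\delta_{12}-\delta_{21}|\big\}.$$
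Then $\mathcal G$ and $\mathcal G^*$ are within $O((\mathsf A/\sigma)^{-\omega/5})$ of each other. In particular, the gap vanishes for all exponents outside the ten hyperplanes on which $\omega=0$.

*Proof.* By (5), $\Lambda=\Theta((\mathsf A/\sigma)^\omega)$. $\blacksquare$

**Remark 2.** The gap remains bounded when $\omega=0$, because $\Lambda\ge1$. Hence the whole GDoF region of the IM/DD IC equals that of the Gaussian IC [7] for all exponents. The symmetric sum-rate case is [1, Thm. 7].

### B. Sum-Rate Capacity with Weak Interference

We first recall the standard expression for the HK sum-rate, with a proof for completeness.

**Lemma 4.** The maximum of $\mathsf R_1+\mathsf R_2$ over $\mathcal R(\mathbf p)$ is
$$\Sigma(\mathbf p)=\min\{b_1+b_2,\ a_1+f_2,\ a_2+f_1,\ d_1+d_2\}.$$

*Proof.* The upper bound is immediate. Let $B_i=\min\{b_i,\ a_i+f_i+d_j-\Sigma\}$, which is nonnegative since $f_i\ge d_i$. Concavity of the logarithm gives $b_i+d_i\ge a_i+f_i$.

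We check that $B_1+B_2\ge\Sigma$. This is clear if both minima are attained by their first terms. If both are attained by their second terms, then
$$B_1+B_2=(a_1+f_2)+(a_2+f_1)+(d_1+d_2)-2\Sigma\ge\Sigma.$$
In the mixed case,
$$B_1+B_2=b_i+d_i+a_j+f_j-\Sigma\ge(a_i+f_j)+(a_j+f_i)-\Sigma\ge\Sigma.$$
So there is a pair with $0\le\mathsf R_i\le B_i$ and sum $\Sigma$, and it satisfies (3). $\blacksquare$

The optimization over $\mathbf p$ has a closed-form solution when the cross links lie between the noise and the direct links.

**Theorem 4.** Let $1\le s_{12},s_{21}\le\min\{s_{11},s_{22}\}$. Put $\xi=s_{11}s_{22}$, $\zeta=s_{12}s_{21}$, and $p^*=\min\{\zeta^2/\xi^2,\ 1/\zeta\}$. Up to an error $O(\Lambda^{-1/5})$ with an absolute constant,
$$\mathsf C_{\rm sum}=\begin{cases}\log(\xi/\zeta),&\text{if }s_{11},s_{22}\ge\zeta,\\[2pt] \log s_{ii},&\text{if }s_{ii}\ge\zeta>s_{jj},\\[2pt] \dfrac12\log\dfrac{\xi^2p^*}{(1+s_{12}^2p^*)(1+s_{21}^2p^*)},&\text{if }s_{11},s_{22}<\zeta.\end{cases}$$
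If $\zeta^3\ge\xi^2$, the last expression equals $\log\dfrac{s_{11}s_{22}}{s_{12}+s_{21}}$.

*Proof.* Let $E_i=\max\{s_{ii}\sqrt{p_i},s_{ji}\}$ and $\Gamma(\mathbf p)=\sqrt{(1+s_{12}^2p_1)(1+s_{21}^2p_2)}$, and define
$$\tilde\Sigma(\mathbf p)=\log\frac{\min\{\xi\sqrt{p_1},\ \xi\sqrt{p_2},\ E_1E_2\}}{\Gamma(\mathbf p)}.$$
Dropping nonnegative terms inside the first logarithms in (2) gives $\Sigma\ge\tilde\Sigma$ on $(0,1]^2$.

On $\mathcal P$, the terms $a_i$, $d_i$, and $f_i$ all fall under case (A) of the proof of Theorem 2, with $z=s_{ii}\sqrt{p_i}$, $E_i$, and $s_{ii}$, respectively. In that case $\mathsf c(x^2+y^2)\le\log z+M^{-16}$, so $\Sigma\le\tilde\Sigma+2M^{-16}$. Theorems 2 and 3 and Lemma 4 now give
$$\sup_{(0,1]^2}\tilde\Sigma-O(M^{-2})\le\mathsf C_{\rm sum}\le\max_{\mathcal P}\tilde\Sigma+O(M^{-2}).$$
On $\mathcal P$, (5) shows that $E_i=s_{ii}\sqrt{p_i}$ if $s_{ii}\ge\zeta$, and $E_i=s_{ji}$ otherwise.

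In the first case, $E_1E_2/\Gamma\le\xi/\zeta$ on $\mathcal P$, while $\tilde\Sigma(1,1)\ge\log(\xi/\zeta)-\Lambda^{-2}$.

In the second case, $E_1E_2/\Gamma=s_{ii}s_{ij}\sqrt{p_i}/\Gamma\le s_{ii}$ on $\mathcal P$. User $i$ alone achieves $\mathsf c(s_{ii}^2)$ with the input $X_i^*$, by the EPI.

In the third case, $E_1E_2=\zeta$ on $\mathcal P$. With $p=\min\{p_1,p_2,\zeta^2/\xi^2\}$, we get
$$e^{\tilde\Sigma(\mathbf p)}\le\xi\sqrt p\,/\,\Gamma(p,p).$$
The right-hand side increases for $p\le1/\zeta$ and decreases afterwards. Its maximum over $p\le\zeta^2/\xi^2$ is thus attained at $p^*$, and $\tilde\Sigma(p^*,p^*)$ equals the logarithm of this maximum.

Finally, $\zeta^3\ge\xi^2$ gives $p^*=1/\zeta$ and $\Gamma(p^*,p^*)=(s_{12}+s_{21})/\sqrt\zeta$. $\blacksquare$

### C. The Symmetric IC Beyond the GDoF

As in [1], let $h_{11}=h_{22}=1$, $h_{12}=h_{21}=g=(\mathsf A/\sigma)^{\delta-1}$, and $\alpha_1=\alpha_2=\alpha$. The GDoF is
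$$\gamma(\delta)=\min\big\{\max\{1-\delta,\delta\},\ \max\{1-\tfrac\delta2,\tfrac\delta2\},\ 1\big\}.$$

**Theorem 5.** Fix $\alpha\in(0,1]$ and $\delta>0$ with $\delta\ne\frac12$, and write $\rho=\rho(\alpha)$. As $\mathsf A/\sigma\to\infty$,
$$\mathsf C_{\rm sum}=2\gamma(\delta)\log\frac{\mathsf A}{\sigma}+\kappa+o(1),$$
where
$$\kappa=\begin{cases}0,&0<\delta<\frac12,\\ \log\rho,&\frac12<\delta<\frac23,\\ \log\rho-\log(1+\rho),&\delta=\frac23,\\ \frac12\log\rho-\log2,&\frac23<\delta<1,\\ \frac12\log\rho+\log2,&\delta=1,\\ \frac12\log\rho,&1<\delta<2,\\ \log\rho,&\delta\ge2.\end{cases}$$

*Proof.* Let $s=\sqrt\rho\,\mathsf A/\sigma$, so that $s_{ii}=s$ and $s_{ij}=gs$. For $\delta\notin\{\frac12,1\}$, we have $\Lambda\to\infty$.

For $\delta<\frac12$, the first case of Theorem 4 gives $2\log(1/g)$. For $\frac12<\delta<1$, its third case gives
$$\log\frac{g^2s^2}{1+g^6s^2}\ \ \text{ if }g^6s^2\le1,\qquad\qquad\log\frac{s}{2g}\ \ \text{ otherwise}.$$
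Since $g^6s^2=\rho\,(\mathsf A/\sigma)^{6\delta-4}$ and $\rho<1$, the first four values of $\kappa$ follow.

For $g\ge1$ and any $\mathbf p$, we have $b_i\le\mathsf c(s^2)$ and
$$a_i+f_j\le\mathsf c(s^2p_i)+\mathsf c(s^2+g^2s^2)-\mathsf c(g^2s^2p_i)\le\mathsf c(s^2+g^2s^2).$$
At $\mathbf p=(0,0)$, these bounds are attained and $d_i\ge b_i$. Hence
$$\max_{\mathbf p}\Sigma(\mathbf p)=\min\{2\mathsf c(s^2),\ \mathsf c(s^2+g^2s^2)\}.\tag{16}$$
Together with Theorem 3, this gives the values of $\kappa$ for $\delta>1$.

For $\delta=1$, the two receivers are statistically identical, so the IC has the capacity region of a MAC. The input $(X_1+X_2)/2$ is admissible, so Lemma 2 with $\theta=2s$ gives $\mathsf C_{\rm sum}\le\log(2s)+o(1)$.

For achievability, we use a decomposition from [5]. The density of $2X^*$ is proportional to $e^{-\lambda x/2}$ on $[0,2L]$. So $2X^*$ is the sum of two independent variables, one in $[0,L]$ and one in $\{0,L\}$. Assign one to each user, and exchange the assignments for half of the channel uses. Each user then has overall mean $\nu$. The MAC sum-rate is $\mathsf I(X^*;2sX^*+Z)$, which is at least $\log(2s)$ by the EPI. $\blacksquare$

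**Remark 3.** For $\frac23<\delta<1$, the best upper bound in [1] is the Z-channel bound [1, Thm. 3], which equals $\log(s/g)+o(1)$. Theorem 5 shows that it exceeds the capacity by exactly one bit in the limit. For $\delta<\frac12$, Theorem 5 closes the $1.12$-bit gap of [1, Thm. 6]. The values for $\delta>1$ are implicit in [1], and the value for $\delta=1$ is a MAC result. For the symmetric Gaussian IC, the corresponding sum-rate behavior was already studied in [7], [13].

**Remark 4.** Some separation is necessary for a vanishing gap. At $\delta=1$, (16) equals $\log s+\frac12\log2+o(1)$, whereas $\mathsf C_{\rm sum}=\log s+\log2+o(1)$.

## V. Conclusion

We characterized the capacity region of the two-user IM/DD IC to within a gap that vanishes at high SNR for almost all link-strength exponents. In this regime, the intensity constraints matter only through the entropy powers $\rho(\alpha_i)\mathsf A^2$, and a two-parameter HK scheme is asymptotically optimal. The same converse applies to the Gaussian IC.

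The result has two limitations. First, the constant $66$ and the exponent $\frac15$ were not optimized, and they do not give a useful numerical gap at practical SNRs. Second, on the exceptional hyperplanes we prove in general only a bounded gap. These hyperplanes include the case of fixed gains with $\mathsf A/\sigma\to\infty$, where the half-bit result of [1, Thm. 5] is not superseded. The constant term of the symmetric sum-rate capacity at $\delta=\frac12$ remains open.
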